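\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Asymptotically Exact Query Bounds for Testing $k$-Linear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The class $k$-Linear consists of the parities of exactly $k$ out of $n$ variables, and $k$-Linear$^*$ of the parities of at most $k$ variables. For $k<\sqrt n$, Bshouty's tester and Sa\u{g}lam's lower bound show that $\epsilon$-testing these classes takes $\Theta(k\log k+1/\epsilon)$ queries, with or without adaptivity. We find the leading constant, and show that adaptivity saves a factor of exactly two. We give polynomial time distribution-free testers that make
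$$\left(\tfrac12+o(1)\right)k\log_2 k+O(1/\epsilon)\qquad\mbox{and}\qquad (1+o(1))\,k\log_2 k+O(1/\epsilon)$$
adaptive and non-adaptive queries, respectively. We prove that neither constant can be lowered, even under the uniform distribution.

The lower bound extends to larger $k$ and to every completeness error, including zero. In particular, one-sided testing of $k$-Linear takes $\Theta(k\log(n/k)+1/\epsilon)$ queries for all $2\le k\le n/2$, even adaptively. Bshouty's adaptive lower bound for this problem was $\tilde\Omega(\sqrt k)\log n+\Omega(1/\epsilon)$.
\end{abstract}

\section{Introduction}

Since the linearity test of Blum, Luby and Rubinfeld~\cite{BLR}, parities have served as a basic example in property testing. Testing the \emph{size} of a parity has received particular attention~\cite{BCK,BBM,BK,Bshouty,BGMW,FKRSS,Goldreich,Saglam}, in part because it is a source of lower bounds for other classes, such as juntas.

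For $x\in\F_2^n$ let $\chi_x(z)=\sum_j x_jz_j$, and let $|x|$ be the Hamming weight of $x$. The class Linear contains all the functions $\chi_x$. Its subclasses $k$-Linear and $k$-Linear$^*$ are defined by $|x|=k$ and $|x|\le k$, respectively. Throughout, $2\le k\le n/2$ and $\log$ is to base~$2$.

\subsection{The Model}

A tester can evaluate an unknown $f:\F_2^n\to\F_2$ at points of its choice, and can draw points from a distribution $\D$. Every evaluation counts as a query, also when the point was drawn from $\D$, and we count queries in the worst case. The function $f$ is \emph{$\epsilon$-far} from a class $C$ if $\Pr_{z\sim\D}[f(z)\ne g(z)]\ge\epsilon$ for every $g\in C$. For $\delta\in[0,1/3]$, an \emph{$\epsilon$-tester for $C$ with completeness error $\delta$}
\begin{enumerate}
\item accepts each $f\in C$ with probability at least $1-\delta$, and
\item rejects each $f$ that is $\epsilon$-far from $C$ with probability at least $2/3$.
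\end{enumerate}
The usual \emph{two-sided} and \emph{one-sided} testers are the cases $\delta=1/3$ and $\delta=0$. A \emph{distribution-free} tester has to work for every $\D$, and a \emph{uniform-distribution} tester only for the uniform one. A tester is \emph{non-adaptive} if its queries depend only on its coins and on the points drawn from $\D$.

\subsection{Prior Results}

Fischer et al.~\cite{FKRSS} showed that $k$-Linear is testable with a number of queries independent of $n$. Halevy and Kushilevitz~\cite{HK} showed how self-correction turns such testers into distribution-free ones. For constant $\epsilon$, Buhrman et al.~\cite{BGMW} gave a non-adaptive tester with $O(k\log k)$ queries. The best previous upper bound is due to Bshouty~\cite{Bshouty}. His tester is non-adaptive and distribution-free, runs in polynomial time, and makes $O(k\log k+1/\epsilon)$ queries. It is two-sided for $k$-Linear and one-sided for $k$-Linear$^*$.

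For adaptive testers, Goldreich~\cite{Goldreich} proved the lower bound $\Omega(\sqrt k)$, and Blais, Brody and Matulef~\cite{BBM} proved $\Omega(k)$. Blais and Kane~\cite{BK} studied the leading constant. They obtained $k-o(k)$ for adaptive testers and $2k-o(k)$ for non-adaptive ones. Buhrman et al.~\cite{BGMW} proved the non-adaptive bound $\Omega(k\log\min\{k,n/k\})$. Sa\u{g}lam~\cite{Saglam} proved the adaptive bound $\Omega(k\log(k/\delta))$ when both errors are at most $\delta$ and $k^2<\delta n$. For $k<\sqrt n$, these results determine the two-sided complexity up to a constant factor, and they do not separate adaptive from non-adaptive testers.

For one-sided testing of $k$-Linear, the reduction of testing to learning~\cite{GGR,Hofmeister} gives $O(k\log n+1/\epsilon)$ queries. Bshouty~\cite{Bshouty} proved the lower bounds $\Omega(k\log n/\log k)$ for non-adaptive testers and $\Omega(\sqrt k\log n/\log^2k)$ for adaptive ones, assuming $n$ is at least a suitable power of $k$. His argument concerns matrices in which no $k$ columns sum to zero. Sidorenko~\cite{Sidorenko} determined the order of the largest number of columns in such a matrix for fixed even~$k$.

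\subsection{Our Results}

Our first result gives the testers.

\begin{theorem}\label{thm:upper}
For every $\epsilon>0$ there are polynomial time distribution-free $\epsilon$-testers, two-sided for $k$-Linear and one-sided for $k$-Linear$^*$, that make
\begin{enumerate}
\item $\frac12k\log k+O\left(k\sqrt{\log k}+1/\epsilon\right)$ adaptive queries, in four rounds;
\item $k\log k+O\left(k\sqrt{\log k}+1/\epsilon\right)$ non-adaptive queries.
\end{enumerate}
\end{theorem}

To cover all $n$, $k$ and $\delta$, put
$$\Lambda_\delta=\min\{k/\delta,\ n/k\},\qquad\mbox{where }k/0=\infty.$$
The next bound combines standard techniques with the reduction of Lemma~\ref{lem:reduction}. It makes no claim about running time.

\begin{theorem}\label{thm:general}
For every $\epsilon>0$ and $\delta\in[0,1/3]$, $k$-Linear has a non-adaptive distribution-free $\epsilon$-tester with completeness error $\delta$ that makes $k\log\Lambda_\delta+O(k+1/\epsilon)$ queries. The class $k$-Linear$^*$ has a one-sided such tester that makes $k\log\Lambda_{1/3}+O(k+1/\epsilon)$ queries.
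\end{theorem}

Our main technical result is the lower bound.

\begin{theorem}\label{thm:lower}
For every $\gamma>0$ there is $k_0$ such that the following holds for all $k\ge k_0$, $n\ge k_0k$, $\delta\in[0,1/3]$ and $\epsilon\le1/2$. A uniform-distribution $\epsilon$-tester for $k$-Linear with completeness error $\delta$ makes at least
$$\left(\tfrac12-\gamma\right)k\log\Lambda_\delta$$
queries. If it is non-adaptive, it makes at least $(1-\gamma)k\log\Lambda_\delta$ queries. The same bounds, with $\Lambda_{1/3}$, hold for two-sided testers for $k$-Linear$^*$.
\end{theorem}

When $k<\sqrt n$ we have $\Lambda_{1/3}\ge k$, so Theorems~\ref{thm:upper} and~\ref{thm:lower} match.

\begin{corollary}\label{cor:exact}
Let $k\to\infty$, $k<\sqrt n$, $\epsilon\le1/2$ and $1/\epsilon=o(k\log k)$. The query complexity of two-sided $\epsilon$-testing of $k$-Linear is $(\frac12+o(1))k\log k$ for adaptive testers and $(1+o(1))k\log k$ for non-adaptive testers. This holds in both the uniform-distribution and the distribution-free model. It also holds for $k$-Linear$^*$, with one-sided or two-sided error.
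\end{corollary}

We also obtain the order of growth for every $k$.

\begin{corollary}\label{cor:order}
Let $2\le k\le n/2$ and $2^{-n}\le\epsilon\le1/8$. In both models, adaptively or not, the query complexity of $\epsilon$-testing $k$-Linear is $\Theta(k\log(n/k)+1/\epsilon)$ for one-sided testers and $\Theta(k\log\min\{k,n/k\}+1/\epsilon)$ for two-sided testers.
\end{corollary}

For non-adaptive testers, Theorems~\ref{thm:general} and~\ref{thm:lower} give the leading constant whenever $k$ and $n/k$ tend to infinity and $1/\epsilon=o(k\log\Lambda_\delta)$. For adaptive testers outside the range of Corollary~\ref{cor:exact}, such as one-sided testers for $k$-Linear, they place it between $1/2$ and $1$. We leave its value there open. Figure~\ref{fig:table} compares the bounds.

\begin{figure}[ht]
\begin{center}
\begin{tabular}{|l|l|l|l|l|}
\hline
Bound & Error & Queries & Previous & This paper\\
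\hline\hline
Upper & Two-sided & Adaptive & $O(k\log k)$ \cite{BGMW,Bshouty} & $(\frac12+o(1))k\log k$\\
Lower & Two-sided & Adaptive & $\Omega(k\log k)$ \cite{Saglam} & $(\frac12-o(1))k\log k$\\
\hline
Upper & Two-sided & Non-adaptive & $O(k\log k)$ \cite{BGMW,Bshouty} & $(1+o(1))k\log k$\\
Lower & Two-sided & Non-adaptive & $\Omega(k\log k)$ \cite{BGMW} & $(1-o(1))k\log k$\\
\hline
Upper & One-sided & Non-adaptive & $O(k\log n)$ \cite{GGR,Hofmeister} & $(1+o(1))k\log(n/k)$\\
Lower & One-sided & Non-adaptive & $\tilde\Omega(k)\log n$ \cite{Bshouty} & $(1-o(1))k\log(n/k)$\\
Lower & One-sided & Adaptive & $\tilde\Omega(\sqrt k)\log n$ \cite{Bshouty} & $(\frac12-o(1))k\log(n/k)$\\
\hline
\end{tabular}
\end{center}
\caption{Testing $k$-Linear for constant $\epsilon$, $k<\sqrt n$ and $k\to\infty$. For general $\epsilon$, our upper bounds gain an additive term $O(1/\epsilon)$.}
\label{fig:table}
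\end{figure}

\section{Overview of the Testers and Lower Bounds}

This section explains the ideas informally and says where they come from. The proofs are in Sections~\ref{sec:testers} and~\ref{sec:lower}.

\subsection{The Testers}

Bhrushundi, Chakraborty and Kulkarni~\cite{BCK} related testing a subclass of Linear to deciding a property of $x$ from parity queries. We need a version of this relation with only additive overhead. Bshouty's tester runs the linearity test with distance $\Theta(1/(k\log k))$ and self-corrects every query, and each of these steps costs a constant factor. We query $f$ directly and then check all the answers together, by self-correcting a few random sums of the queries. This is the familiar random subset-sum check, and it costs $O(1)$ queries.

It remains to compare $|x|$ with $k$. Earlier algorithms~\cite{BGMW,Bshouty,HSZZ} hash the coordinates into $\Theta(k^2)$ cells. We use about as many cells, and arrange them in an array with slightly more than $k$ rows. The columns are indexed by a field of characteristic two. The row parities cost $o(k\log k)$ queries, and almost every odd row contains a single one. Learning the column of that one costs about $\log k$ queries. This gives the non-adaptive bound.

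The adaptive tester does not learn the columns. It pairs the odd rows, and for each pair it learns only the \emph{sum} of the two columns, which costs half as much. It then shifts one row of the pair by this sum and adds it to the other. Two rows that each contain a single one cancel, while other pairs are unlikely to cancel. The folded array therefore has weight $o(k)$. It can be learned with $o(k\log k)$ queries, and it identifies the few rows that need a closer look.

\subsection{The Lower Bound}

We split the coordinates into about $k$ blocks of size $R\approx n/k$. Each block independently receives one or three ones. We reveal the leaf that the algorithm reaches, and then reveal the blocks in order. The conditional probabilities that the total weight is $k$, or $k-2$, form martingales, and their total variation in the Hellinger sense is small.

The part of the answer vector that is due to the unrevealed blocks evolves as a Markov chain. A forward step with coordinate $a$, a backward step with $b$ and a forward step with $c$ change it in the same way as a single block $\{a,b,c\}$ does. The three steps add $1$ to the weight, and the single block adds $3$. Hence, if weights $k$ and $k-2$ are distinguished, some martingale has to move on one of these four transitions.

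Suppose the algorithm makes $q$ queries and has $2^h$ possible query sequences. We show that in a constant fraction of the blocks, the three-step path is at most about $2^{(q+h)/k}$ times as likely as the single block. Summing over the blocks forces this factor to be nearly $k/\delta$, unless it is nearly $R$, in which case $a,b,c$ may coincide. So $q+h\ge(1-o(1))k\log\Lambda_\delta$. The two constants come from $h\le q$ in general and $h=0$ without adaptivity.

Inserting a backward step into a conditioned walk, and paying for it with a forward and a backward information cost, is Sa\u{g}lam's idea~\cite{Saglam}. His inequality already contains the exponent that corresponds to the constant $1/2$, but with a multiplicative loss that calls for a small error probability, and his application assumes $k^2<\delta n$. It should also yield the order $\Omega(k\log n)$ for one-sided testers when $n\ge k^{2+\Omega(1)}$, although this is not stated there. The martingale argument is what lets us keep the constant at error $1/3$. The block distribution removes the restriction on $n$. Charging the backward cost to $h$ gives the non-adaptive constant.

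\section{The Testers for $k$-Linear$^*$ and $k$-Linear}\label{sec:testers}

In this section we prove Theorems~\ref{thm:upper} and~\ref{thm:general}.

\subsection{Notations and Tools}

We write $[n]=\{1,\ldots,n\}$, and $\supp(x)$ for the set of nonzero coordinates of $x$. A \emph{parity algorithm} has access to $x\in\F_2^n$ through queries to $\chi_x$. Its bound on the number of queries is required to hold for every sequence of answers.

We use the standard syndrome decoding of BCH and Reed--Solomon codes~\cite{Roth}. Part~(a) underlies Hofmeister's algorithm~\cite{Hofmeister}, which is also used in~\cite{Bshouty}.

\begin{lemma}\label{lem:codes}
\begin{enumerate}
\item[(a)] For all $n',s\ge1$ there is a binary matrix $H$ with $n'$ columns and at most $s\lceil\log(n'+1)\rceil$ rows such that every $y$ with $|y|\le s$ can be recovered from $Hy$. The construction and the recovery take polynomial time.
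\item[(b)] Let $\alpha_1,\ldots,\alpha_B$ be distinct nonzero elements of a finite field $\F$. Let $\sigma\in\F^B$ and $I\subseteq[B]$ satisfy $|I|+2|\supp(\sigma)\setminus I|\le d$. Then $\sigma$ can be recovered in polynomial time from $I$ and the sums $\sum_u\sigma_u\alpha_u^j$, $j\in[d]$.
\end{enumerate}
\end{lemma}

We refer to the queries $Hy$ of part~(a) as an \emph{$s$-sparse sketch} of $y$. If a decoder is run on an input that violates its assumption, it is stopped after polynomial time and returns an arbitrary vector.

\subsection{From Parity Algorithms to Testers}

\begin{lemma}\label{lem:reduction}
Let $C\subseteq\mbox{\rm Linear}$. Suppose a $q$-query parity algorithm $\mathcal A$ accepts with probability at least $1-\delta$ when $\chi_x\in C$, and rejects with probability at least $9/10$ when $\chi_x\notin C$. Then $C$ has a distribution-free $\epsilon$-tester with completeness error $\delta$ that makes $q+O(1+1/\epsilon)$ queries. The tester needs no more rounds than $\mathcal A$, and it runs in polynomial time if $\mathcal A$ does.
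\end{lemma}

\begin{proof}
The tester accepts if all of the following stages pass. In every check, $a$ is a fresh uniform point of $\F_2^n$.
\begin{enumerate}
\item Run the non-adaptive one-sided linearity test~\cite{BLR}. With $O(1)$ queries, it rejects with probability at least $9/10$ every function that is $1/10$-far from Linear under the uniform distribution.
\item Run $\mathcal A$ with oracle $f$, and let $z_1,\ldots,z_q$ be its queries.
\item Five times, choose a uniform $S\subseteq[q]$, put $z=\sum_{i\in S}z_i$, and check that $\sum_{i\in S}f(z_i)=f(z+a)+f(a)$.
\item As in~\cite{Bshouty,HK}, $\lceil2/\epsilon\rceil$ times, draw $z\sim\D$ and check that $f(z)=f(z+a)+f(a)$.
\end{enumerate}
The queries of stages 1, 3 and 4 can be made together with the last round of $\mathcal A$.

\medskip\noindent{\bf Completeness}: A linear function always passes stages 1, 3 and 4.

\medskip\noindent{\bf Soundness}: Let $f$ be $\epsilon$-far from $C$ with respect to $\D$. By stage~1 we may assume that $f$ is within uniform distance $1/10$ of a linear function $g$. Then for each $z$ we have $f(z+a)+f(a)=g(z)$ with probability at least $4/5$.

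If $g\in C$, each check of stage~4 fails with probability at least $4\epsilon/5$. So the tester rejects with probability at least $1-e^{-8/5}>2/3$.

If $g\notin C$, then with probability at least $9/10$ the coins of $\mathcal A$ make it reject the oracle $g$. Fix such coins. If $f(z_i)=g(z_i)$ for all $i$, the run on $f$ is the same as the run on $g$, and it rejects. Otherwise $\sum_{i\in S}f(z_i)\ne g(z)$ with probability $1/2$, so each check of stage~3 fails with probability at least $2/5$. The tester rejects with probability at least $\frac9{10}(1-(3/5)^5)>2/3$.
\end{proof}

\subsection{The Algorithms}

Put
$$L=1000\left\lceil\sqrt{\log k}\,\right\rceil,\qquad B=kL,\qquad K=\lceil400k/L\rceil,$$
and let $\F$ be the field of size $2^\rho$, where $B<2^\rho\le2B$. Give each coordinate $j\in[n]$ a uniform \emph{row} in $[B]$ and a uniform \emph{column} in $\F$, all independently. Let $y_{u,\lambda}\in\F_2$ be the sum of the $x_j$ that have row $u$ and column $\lambda$. Then $|y|\le|x|$, and any parity of the array $y$ can be obtained with one query. Define
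$$\sigma_u=\sum_{\lambda\in\F}y_{u,\lambda}\,\lambda\in\F.$$
Any $\F$-linear combination of the $\sigma_u$ can be obtained with $\rho$ queries. The algorithms are in Figure~\ref{fig:count}.

\begin{figure}[ht]
\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
{\bf Count$_k$}\\
{\bf Output}: one of ``$|x|<k$'', ``$|x|=k$'', ``$|x|>k$''.

\medskip
{\bf Stage 1. Row parities}
\begin{enumerate}
\item[1.] Query the parity of each row of $y$. Let $I$ be the set of odd rows.
\item[2.] If $|I|>k$, output ``$|x|>k$''. If $|I|<k-K$, output ``$|x|<k$''.
\end{enumerate}
{\bf Stage 2, adaptive version}
\begin{enumerate}
\item[3.] Pair the rows of $I$ in increasing order, leaving at most one unpaired. For each pair $(u,u')$ query $\tau_u=\sigma_u+\sigma_{u'}$.
\item[4.] Define $y'$ by $y'_{u,\lambda}=y_{u,\lambda}+y_{u',\lambda+\tau_u}$ and $y'_{u',\lambda}=0$ for each pair $(u,u')$, and by $y'=y$ in all other rows. Recover $y'$ from a $(2K+1)$-sparse sketch. Call the pair $(u,u')$ \emph{silent} if row $u$ of $y'$ is zero.
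\item[5.] Let $y''$ be $y$ with both rows of every silent pair set to zero. Recover $y''$ from a $(2K+1)$-sparse sketch. Put $W=|y''|+2\cdot(\mbox{number of silent pairs})$.
\end{enumerate}
{\bf Stage 2, non-adaptive version} (all queries are made together with step 1)
\begin{enumerate}
\item[3$'$.] Query the $d=k+K$ sums of Lemma~\ref{lem:codes}(b), and a $2K$-sparse sketch $Hy$.
\item[4$'$.] Recover $\sigma$. Let $\hat y$ be the array whose ones are at $(u,\sigma_u)$, $u\in I$.
\item[5$'$.] Recover $y+\hat y$ from $Hy+H\hat y$. This gives $y$. Put $W=|y|$.
\end{enumerate}
{\bf Stage 3. Decision}
\begin{enumerate}
\item[6.] Output the result of comparing $W$ with $k$.
\end{enumerate}
\end{minipage}}
\end{center}
\caption{Comparing $|x|$ with $k$ by parity queries.}
\label{fig:count}
\end{figure}

\subsection{Correctness of the Testers}

Call a row of $y$ \emph{crowded} if it has at least two ones, and call $|y|-|I|$ the \emph{excess}.

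\begin{lemma}\label{lem:excess}
Suppose Stage 2 is reached and the excess is at most $K$. In the non-adaptive version, $W=|y|$. In the adaptive version $W\le|y|$, with equality unless some silent pair contains a crowded row.
\end{lemma}

\begin{proof}
A crowded row of weight $w$ contributes $w-(w\bmod2)\ge\max\{2,2w/3\}$ to the excess. So there are at most $K/2$ crowded rows, and they contain at most $3K/2$ ones.

In the non-adaptive version, each row in $\supp(\sigma)\setminus I$ is crowded. Hence $|I|+2|\supp(\sigma)\setminus I|\le k+K$, and $\sigma$ is recovered. The arrays $y$ and $\hat y$ agree outside the crowded rows, so $|y+\hat y|\le3K/2+K/2$. Therefore $y$ is recovered.

In the adaptive version, suppose both rows of a pair have weight one. Their ones are in columns $\sigma_u$ and $\sigma_{u'}=\sigma_u+\tau_u$, so the pair is silent. Thus only crowded rows, their partners, and the unpaired odd row contribute to $y'$ and $y''$. These rows contain at most $3K/2+K/2+1$ ones, so both recoveries are correct. Each row of a silent pair has odd weight and is counted as $1$ in $W$. The claim follows.
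\end{proof}

\begin{lemma}\label{lem:count}
Both versions of {\bf Count$_k$} are correct with probability at least $9/10$ on every $x$. If $|x|\le k$, they never output ``$|x|>k$''.
\end{lemma}

\begin{proof}
Suppose $|x|\le k$. Then $|I|\le|y|\le k$. If Stage~2 is reached, then $|I|\ge k-K$, so the excess is at most $K$. By Lemma~\ref{lem:excess}, $W\le|y|\le k$. This proves the second claim. For the first we have two cases.

\medskip\noindent{\bf Case 1}: $|x|\le2k$. Let $c$ be the number of pairs of elements of $\supp(x)$ that share a row. Then $\E[c]\le2k^2/B=2k/L$. We bound the probabilities of three bad events.

The first is that two elements of $\supp(x)$ share both row and column. It has probability at most $\E[c]/2^\rho\le2/L^2$. Outside this event, $|y|=|x|$.

The second is that the excess is larger than $K$. The excess is at most $|x|-|I|\le2c$, so by Markov's inequality this has probability at most $4k/(LK)\le1/100$.

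The third is that the first event does not occur and some silent pair $(u,u')$ contains a crowded row. Condition on the rows of all coordinates. This fixes $I$, the pairs and $c$. The two rows of a silent pair are translates of each other. So both are crowded, and the columns of the first two elements of $\supp(x)$ in row $u$ have the same sum as the columns of some two elements in row $u'$. For a given choice of the latter two elements this has probability $2^{-\rho}$, and there are at most $c$ choices over all pairs. So the third event has probability at most $\E[c]/2^\rho\le2/L^2$.

If none of the three events occurs, then $|I|\le|x|\le|I|+K$, so any output in step~2 is correct. If Stage~2 is reached, then $W=|x|$ by Lemma~\ref{lem:excess}. The error is at most $1/100+4/L^2<1/10$.

\medskip\noindent{\bf Case 2}: $|x|>2k$. Place all but $2k$ elements of $\supp(x)$ in their rows. If more than $3k$ rows are now odd, then $|I|>k$ at the end. Otherwise, each of the remaining $2k$ elements falls in a currently odd row with probability at most $5k/B=5/L$. The number $D$ of elements that do so has $\E[D]\le k/100$, and $|I|\ge2k-2D$. So $|I|>k$ with probability at least $49/50$.
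\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We have $\rho=\log k+O(\log L)$ and $B=O(k\sqrt{\log k})$. Each sparse sketch costs $O(K\log B)=O(k\sqrt{\log k})$ queries. Step~3 costs at most $k\rho/2$ queries, and the sums in step~3$'$ cost $(k+K)\rho$. So the adaptive version makes $\frac12k\log k+O(k\sqrt{\log k})$ queries, in the four rounds 1, 3, 4 and 5. The non-adaptive version makes $k\log k+O(k\sqrt{\log k})$ queries.

For $k$-Linear, accept if the output is ``$|x|=k$''. For $k$-Linear$^*$, accept unless it is ``$|x|>k$''. Now apply Lemmas~\ref{lem:count} and~\ref{lem:reduction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $r=\min\{n,\lceil160k^2/\delta\rceil\}$, so that $r/k\le161\Lambda_\delta$. If $r=n$, put $y=x$. Otherwise send each coordinate to an independent uniform cell in $[r]$, and let $y\in\F_2^r$ be the vector of cell parities. Query $Hy$, where $H$ is a uniform binary matrix with $\lceil k\log(er/k)\rceil+5=k\log\Lambda_\delta+O(k)$ rows. Accept if some vector of weight exactly $k$ has the same image as $y$.

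\medskip\noindent{\bf Completeness}: If $|x|=k$, then $|y|=k$ except when two elements of $\supp(x)$ collide. This is impossible if $r=n$, and otherwise has probability at most $k^2/r\le\delta$.

\medskip\noindent{\bf Soundness}: If $|x|<k$, then $|y|<k$. If $|x|>k$ and $r<n$, we argue as in~\cite{BGMW}. Place all but $k+1$ elements of $\supp(x)$. If at least $2k+2$ cells are odd, then $|y|>k$ at the end. Otherwise the last $k+1$ elements go to distinct even cells, and so $|y|>k$, except with probability $(k+1)(3k+1)/r\le1/60$. There are at most $(er/k)^k$ vectors of weight at most $k$. So the probability that one of them, other than $y$, has the same image as $y$ is at most $1/32$. The total error is less than $1/10$.

For $k$-Linear$^*$, take $\delta=1/3$ in the definition of $r$ and accept if some vector of weight at most $k$ has the same image as $y$. Since $|y|\le|x|$, this is one-sided. Lemma~\ref{lem:reduction} completes the proof.
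\end{proof}

\section{Lower Bound}\label{sec:lower}

A \emph{parity tree of depth $q$} is a deterministic algorithm that makes exactly $q$ parity queries. Each leaf $\ell$ has a matrix $M_\ell$ of queries and a vector $s_\ell$ of answers, and $x$ reaches $\ell$ if and only if $M_\ell x=s_\ell$. We say that the tree has \emph{diversity at most $h$} if there are at most $2^h$ distinct matrices $M_\ell$. Every tree has diversity at most $q$, and a non-adaptive tree has diversity $0$.

In this section we prove the following theorem, and then deduce Theorem~\ref{thm:lower} and Corollary~\ref{cor:order}.

\begin{theorem}\label{thm:tree}
For every $\eta\in(0,1/20)$ there is $k_0$ such that the following holds for all $k\ge k_0$, $n\ge k_0k$ and $\delta\in[0,1/3]$. Consider a random parity tree of depth $q$ and diversity at most $h$, in which some leaves are marked. Suppose every $x$ of weight $k-2$ reaches a marked leaf with probability at least $2/3$, and every $x$ of weight $k$ does so with probability at most $\delta$. Then
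$$q+h\ge(1-11\eta)\,k\log\Lambda_\delta.$$
\end{theorem}

We may assume $\delta>0$, since replacing $\delta=0$ by $\min\{1/3,k^2/n\}$ does not change $\Lambda_\delta$. Put
$$T=\Lambda_\delta^{1-\eta},\qquad R=\lfloor n/k\rfloor,\qquad t=\lceil\eta k\rceil,\qquad m=k-2t,\qquad p=\frac t{m+1}.$$
We take $k_0$ large in terms of $\eta$ only. Then $\Lambda_\delta\ge k_0$, $k/2\le m<k$, $\eta\le p\le1/2$, $R\ge3$, and
\begin{equation}\label{eq:T}
T/R\le\eta/4.
\end{equation}
We assume that
\begin{equation}\label{eq:assume}
q+h+5k\le(1-9\eta)\,k\log T
\end{equation}
and derive a contradiction. This suffices, because the negation of~(\ref{eq:assume}) implies the theorem once $\log\Lambda_\delta\ge5/\eta$.

\subsection{The Hard Distribution and Its States}

Choose $m$ disjoint blocks of $R$ coordinates. The random input $X$ is zero outside them. Its blocks $X_1,\ldots,X_m$ are independent with a common law $\mu$. With probability $1-p$ a block is \emph{light}, that is, a uniform unit vector $e_b$, $b\in[R]$. With probability $p$ it is \emph{heavy}, that is, a uniform vector of weight three.

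Let $N=|X|$. Then $N=k$ if there are $t$ heavy blocks, and $N=k-2$ if there are $t-1$. Since $(m+1)p=t$, both $t-1$ and $t$ are modes of the binomial law with parameters $m,p$. Therefore
\begin{equation}\label{eq:nu}
\nu:=\Pr[N=k]=\Pr[N=k-2]\qquad\mbox{satisfies}\qquad 1/k\le\nu\le1/2.
\end{equation}

Let $Z$ be the event that $X$ reaches a marked leaf. Over the choice of the tree, the quantity
$$\Pr[Z\mid N=k-2]-\frac1{2\delta}\Pr[Z\mid N=k]$$
has expectation at least $1/6$. Fix a tree for which it is at least $1/6$. Write $A=Z\cap\{N=k-2\}$ and $\theta=\Pr[Z,\,N=k]$. Then
\begin{equation}\label{eq:fixed}
\Pr[A]\ge\nu/6,\qquad\theta\le2\delta\Pr[A]\le\min\left\{2\delta\nu,\ \tfrac23\Pr[A]\right\}.
\end{equation}

Let $\ell$ be the leaf that $X$ reaches, and let $M=M_\ell$. Write $X_{\le i}$ and $X_{>i}$ for the vectors obtained from $X$ by keeping the indicated blocks and setting the others to zero. For $0\le i\le m$, let $\cF_i$ be the $\sigma$-algebra generated by $\ell,X_1,\ldots,X_i$, and define the \emph{state}
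$$U_i=(M,\ MX_{>i},\ |X_{\le i}|).$$
It is $\cF_i$-measurable, because $MX_{>i}=s_\ell+MX_{\le i}$. At step $i$ we regard a vector $v\in\F_2^R$ as supported on block $i$, and put
$$(M,z,w)\oplus v=(M,\ z+Mv,\ w+|v|).$$
Thus $U_i=U_{i-1}\oplus X_i$.

Let $Y$ be an independent copy of $X$. Since a leaf is defined by linear equations, we have the following \emph{Markov property}: given $\cF_i$, with $U_i=(M,z,w)$, the vector $X_{>i}$ is distributed as $Y_{>i}$ conditioned on $MY_{>i}=z$. In particular, $X_{>i}$ is independent of $\cF_i$ given $U_i$. For fixed $M$ and $z$, write $\beta_i(M,z)=\Pr[MY_{>i}=z]$. When $U_{i-1}=(M,z,w)$, the Markov property gives
\begin{equation}\label{eq:step}
\Pr[X_i=v\mid\cF_{i-1}]=\mu(v)\,\frac{\beta_i(M,z+Mv)}{\beta_{i-1}(M,z)}.
\end{equation}

For any triple with $\beta_i(M,z)>0$ define
$$\phi_i(M,z,w)=\Pr\big[\,w+|Y_{>i}|=k\ \big|\ MY_{>i}=z\,\big],\qquad\psi_i(M,z,w)=\phi_i(M,z,w+2).$$
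By the Markov property,
$$\Phi_i:=\one_Z\,\phi_i(U_i)=\Pr[Z,\,N=k\mid\cF_i]\qquad\mbox{and}\qquad\Psi_i:=\psi_i(U_i)=\Pr[N=k-2\mid\cF_i].$$
These are martingales with means $\theta$ and $\nu$. We will use a standard entropy estimate for them.

\begin{lemma}\label{lem:energy}
If $H_0,\ldots,H_m$ is a martingale with values in $[0,1]$ and mean $\alpha$, then
$$\sum_{i=1}^m\E\left(\sqrt{H_i}-\sqrt{H_{i-1}}\right)^2\le\alpha\ln(1/\alpha),$$
where the right side is $0$ for $\alpha=0$.
\end{lemma}

\begin{proof}
For $a\ge0$ and $b>0$, the inequality $\ln s\le s-1$ gives $a\ln(a/b)\ge2a-2\sqrt{ab}=(\sqrt a-\sqrt b)^2+a-b$. Apply this with $a=H_i$ and $b=H_{i-1}$, noting that $H_i=0$ when $H_{i-1}=0$. By the martingale property, the $i$th term of the sum is at most $\E[H_i\ln H_i]-\E[H_{i-1}\ln H_{i-1}]$. Finally, $\E[H_m\ln H_m]\le0$, and $-\E[H_0\ln H_0]\le\alpha\ln(1/\alpha)$ by concavity.
\end{proof}

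\subsection{Many Steps Are Usable}

An \emph{edge} of step $i$ is a triple $(u,b,u')$ with $u'=u\oplus e_b$ and $\Pr[U_{i-1}=u,\,X_i=e_b]>0$. It is determined by its \emph{label} $b$ together with either endpoint. If block $i$ is light, say $X_i=e_b$, we say that step $i$ \emph{takes} the edge $(U_{i-1},b,U_i)$. Define
\begin{align*}
P^+_{i,u}(b)&=\Pr[X_i=e_b\mid U_{i-1}=u,\ X_i\mbox{ is light}],\\
P^-_{i,u'}(b)&=\Pr[X_i=e_b\mid U_i=u',\ X_i\mbox{ is light}],
\end{align*}
with value zero when the conditioning event is null. An edge $(u,b,u')$ of step $i$ is called
\begin{itemize}
\item \emph{cheap} if $\big(1+RP^+_{i,u}(b)\big)\big(1+RP^-_{i,u'}(b)\big)\le T$;
\item \emph{good} if it is cheap and the labels of the cheap edges leaving $u$ have total $P^+_{i,u}$-probability at least $\eta$;
\item \emph{usable} if it is good and the labels of the good edges entering $u'$ have total $P^-_{i,u'}$-probability at least $\eta$.
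\end{itemize}
A step is usable if it takes a usable edge. By~(\ref{eq:T}), every cheap edge satisfies
\begin{equation}\label{eq:cheap}
P^+_{i,u}(b)\le\eta/4,\qquad P^-_{i,u'}(b)\le\eta/4,\qquad P^+_{i,u}(b)\,P^-_{i,u'}(b)\le T/R^2.
\end{equation}

The next lemma is the only place where the bounds on depth and diversity are used.

\begin{lemma}\label{lem:usable}
The probability that $N=k-2$ and fewer than $\eta k$ steps are usable is at most $2^{1-m}+2e^{-\eta k/3}$.
\end{lemma}

\begin{proof}
If $X_i=e_b$, put $\xi_i^+=1+RP^+_{i,U_{i-1}}(b)$ and $\xi_i^-=1+RP^-_{i,U_i}(b)$. If $X_i$ is heavy, put $\xi_i^+=\xi_i^-=1$.

Fix any leaf $\ell'$. Define $\xi_i^+(\ell')$ in the same way as $\xi_i^+$, but with $U_{i-1}$ replaced by
$$(M_{\ell'},\ s_{\ell'}+M_{\ell'}X_{\le i-1},\ |X_{\le i-1}|),$$
whether or not $X$ reaches $\ell'$. This triple depends only on $X_1,\ldots,X_{i-1}$. Given these blocks, $X_i$ equals each $e_b$ with probability at most $1/R$, so $\xi_i^+(\ell')$ has conditional expectation at most $2$. Hence $\E\prod_i\xi_i^+(\ell')\le2^m$. The actual product $\prod_i\xi_i^+$ is one of these at most $2^q$ nonnegative products. Therefore
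$$\E\prod_i\xi_i^+\le2^{q+m}.$$

Next fix one of the at most $2^h$ matrices $M'$, and one of the $m+1$ possible values $N'$ of $N$. In the definition of $\xi_i^-$, replace $U_i$ by $(M',\ M'X_{>i},\ N'-|X_{>i}|)$. This triple depends only on $X_{i+1},\ldots,X_m$, and it equals $U_i$ when $(M',N')=(M,N)$. Exposing the blocks in reverse order, the same argument gives
$$\E\prod_i\xi_i^-\le2^h(m+1)2^m\le2^{h+2m}.$$

By Markov's inequality and~(\ref{eq:assume}), except with probability $2^{1-m}$,
$$\prod_i\xi_i^+\xi_i^-\le2^{q+h+5m}\le T^{(1-9\eta)k}.$$
All factors are at least $1$. So in this case at most $(1-9\eta)k$ steps take an edge that is not cheap.

Given $\cF_{i-1}$, the probability that step $i$ takes an edge that is cheap but not good is at most $\eta$, by the definition of good. The number of such steps is therefore stochastically dominated by a binomial variable with parameters $k,\eta$. By the Chernoff bound, it exceeds $2\eta k$ with probability at most $e^{-\eta k/3}$.

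For edges that are good but not usable we reverse time. Let $\cG_i$ be generated by $U_i,X_{i+1},\ldots,X_m$. Then $\cG_i\subseteq\cG_{i-1}$, and $(U_{i-1},X_i)$ is $\cG_{i-1}$-measurable. By the Markov property, its law given $\cG_i$ is its law given $U_i$. So, given $\cG_i$, step $i$ takes a good edge that is not usable with probability at most $\eta$. Again, the number of such steps exceeds $2\eta k$ with probability at most $e^{-\eta k/3}$.

When $N=k-2$, the number of light blocks is $m-t+1\ge(1-3\eta)k-2$. Outside the exceptional events above, the number of usable steps is then at least
$$(1-3\eta)k-2-(1-9\eta)k-4\eta k=2\eta k-2\ge\eta k.\qedhere$$
\end{proof}

\subsection{Three Light Steps Imitate a Heavy Step}

Fix $i$. When $X_i$ is light, say $X_i=e_a$, we make two further choices with fresh randomness.
\begin{enumerate}
\item Draw $b$ from $P^-_{i,U_i}$. Let $(U',b,U_i)$ be the resulting edge, the \emph{second edge}.
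\item Draw $c$ from $P^+_{i,U'}$. Let $(U',c,U'')$ be the resulting edge, the \emph{third edge}.
\end{enumerate}
The \emph{first edge} is $(U_{i-1},a,U_i)$. Let $S_i$ be the event that $X_i$ is light, the second edge is cheap, and $a,b,c$ are distinct. On $S_i$, put $V=e_a+e_b+e_c$.

\begin{lemma}\label{lem:zigzag}
\begin{enumerate}
\item[(a)] If step $i$ is usable, then $\Pr[S_i\mid\cF_i]\ge\eta^2/4$.
\item[(b)] Conditioned on $X_i$ being light, the three edges have the same marginal law.
\item[(c)] For every $v$ of weight three, $\Pr[S_i,\,V=v\mid\cF_{i-1}]\le(T/\eta)\Pr[X_i=v\mid\cF_{i-1}]$.
\item[(d)] On $S_i$ we have $\psi_i(U'')=\phi_i(U_{i-1}\oplus V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the definition of usable and~(\ref{eq:cheap}), with probability at least $\eta-\eta/4$ the second edge is good and $b\ne a$. Given this, by the definition of good and~(\ref{eq:cheap}), with probability at least $\eta-2\eta/4$ the third edge is cheap and $c\notin\{a,b\}$.

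(b) The second edge is obtained by resampling the first from its conditional law given its end. The third is obtained by resampling the second from the same law conditioned on its start. Both operations preserve the law.

(c) Let $U_{i-1}=(M,z,w)$. Fix an ordering $(a,b,c)$ of $\supp(v)$ that can occur and whose second edge is cheap. Put $z_1=z+Me_a$ and $z_2=z+Mv$. Then
\begin{equation}\label{eq:states}
U_i=(M,z_1,w+1),\qquad U'=(M,z_1+Me_b,w),\qquad U''=(M,z_2,w+1).
\end{equation}
By~(\ref{eq:step}), $P^+_{i,U'}(c')$ is proportional to $\beta_i(M,z_1+Me_b+Me_{c'})$ as $c'$ varies. Comparing $c'=c$ with $c'=b$ gives
$$P^+_{i,U'}(c)=P^+_{i,U'}(b)\,\frac{\beta_i(M,z_2)}{\beta_i(M,z_1)}.$$
So, by~(\ref{eq:step}) and~(\ref{eq:cheap}), the conditional probability of this ordering is
$$\frac{1-p}R\cdot\frac{\beta_i(M,z_1)}{\beta_{i-1}(M,z)}\cdot P^-_{i,U_i}(b)\cdot P^+_{i,U'}(b)\,\frac{\beta_i(M,z_2)}{\beta_i(M,z_1)}\ \le\ \frac T{R^3}\cdot\frac{\beta_i(M,z_2)}{\beta_{i-1}(M,z)}.$$
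There are six orderings, and $\mu(v)=p/\binom R3\ge6\eta/R^3$. Another application of~(\ref{eq:step}) gives the claim.

(d) We have $U_{i-1}\oplus V=(M,z_2,w+3)$. The claim follows from~(\ref{eq:states}) and the definition of $\psi_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tree}}

Let $E_i\in\cF_i$ be the event that $Z$ holds, step $i$ is usable, and $\Phi_{i-1}\le0.81\,\Psi_{i-1}$. We bound $\sum_i\E[\Psi_i\one_{E_i}]$ from both sides.

\begin{lemma}\label{lem:below}
$\sum_{i=1}^m\E[\Psi_i\one_{E_i}]\ge\eta k\nu/72$.
\end{lemma}

\begin{proof}
Let $J$ be the first index $i\in\{0,\ldots,m\}$ with $\Phi_i>0.81\,\Psi_i$, and let $J=\infty$ if there is none. By~(\ref{eq:fixed}),
$$\Pr[A,\,J<\infty]\le\sum_{i=0}^m\E[\Psi_i\one_{J=i}]\le\frac1{0.81}\sum_{i=0}^m\E[\Phi_i\one_{J=i}]\le\frac\theta{0.81}\le\frac56\Pr[A].$$
So $\Pr[A,\,J=\infty]\ge\nu/36$. Since $\nu\ge1/k$, the probability in Lemma~\ref{lem:usable} is at most $\nu/72$ for large $k_0$. Hence, with probability at least $\nu/72$, we have $N=k-2$ and at least $\eta k$ of the events $E_i$ occur. The lemma follows because $\E[\Psi_i\one_{E_i}]=\Pr[E_i,\,N=k-2]$.
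\end{proof}

\begin{lemma}\label{lem:above}
$\displaystyle\frac{\eta^2}4\sum_{i=1}^m\E[\Psi_i\one_{E_i}]\le400\left(3\nu\ln k+\frac{2T\delta\nu}\eta\ln\frac k\delta\right)$.
\end{lemma}

\begin{proof}
Fix $i$. For the first, second and third edge $(u,\cdot,u')$, let $d_1,d_2,d_3$ be the respective values of $\big|\sqrt{\psi_i(u')}-\sqrt{\psi_{i-1}(u)}\big|$. On $S_i$, let
$$d_4=\left|\sqrt{\phi_i(U_{i-1}\oplus V)}-\sqrt{\phi_{i-1}(U_{i-1})}\right|.$$
On $E_i\cap S_i$, the triangle inequality and Lemma~\ref{lem:zigzag}(d) give
\begin{align*}
\sqrt{\Psi_i}&\le d_2+d_3+\sqrt{\psi_i(U'')}\\
&\le d_2+d_3+d_4+\sqrt{\Phi_{i-1}}\\
&\le d_2+d_3+d_4+0.9\left(\sqrt{\Psi_i}+d_1\right).
\end{align*}
Therefore $\Psi_i\le400(d_1^2+d_2^2+d_3^2+d_4^2)$ on $E_i\cap S_i$.

By Lemma~\ref{lem:zigzag}(a), $\E[\Psi_i\one_{E_i\cap S_i}]\ge(\eta^2/4)\,\E[\Psi_i\one_{E_i}]$. By Lemma~\ref{lem:zigzag}(b), for $j=1,2,3$,
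$$\E[d_j^2\one_{S_i}]\le\E\left(\sqrt{\Psi_i}-\sqrt{\Psi_{i-1}}\right)^2.$$
Since $Z\in\cF_0$, Lemma~\ref{lem:zigzag}(c) gives
$$\E[d_4^2\one_{Z\cap S_i}]\le\frac T\eta\,\E\left(\sqrt{\Phi_i}-\sqrt{\Phi_{i-1}}\right)^2.$$
Summing over $i$ and applying Lemma~\ref{lem:energy}, we get
$$\frac{\eta^2}4\sum_{i=1}^m\E[\Psi_i\one_{E_i}]\le400\left(3\nu\ln\frac1\nu+\frac T\eta\,\theta\ln\frac1\theta\right).$$
By~(\ref{eq:nu}) and~(\ref{eq:fixed}), $1/\nu\le k$ and $\theta\le2\delta\nu\le1/3$. The function $s\ln(1/s)$ is increasing on $[0,1/3]$, so $\theta\ln(1/\theta)\le2\delta\nu\ln(k/\delta)$.
\end{proof}

Combine Lemmas~\ref{lem:below} and~\ref{lem:above} and divide by $k\nu$. Since $T\le(k/\delta)^{1-\eta}$, we obtain
$$\frac{\eta^3}{288}\le\frac{1200\ln k}k+\frac{800}\eta\left(\frac k\delta\right)^{-\eta}\ln\frac k\delta.$$
As $k/\delta\ge3k$, the right side tends to zero when $k\to\infty$, uniformly in $\delta$. For large $k_0$ this is a contradiction, and Theorem~\ref{thm:tree} is proved.\qed

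\subsection{Lower Bounds for Testers}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Run a $q$-query uniform-distribution tester on $\chi_x$, and regard its uniform samples as part of its coins. After padding with dummy queries, this is a random parity tree of depth $q$. Its diversity is at most $q$, and is $0$ if the tester is non-adaptive. Distinct linear functions are at distance $1/2$, so every linear function outside the class is $\epsilon$-far from it.

For $k$-Linear, mark the rejecting leaves and apply Theorem~\ref{thm:tree} with $\eta$ small in terms of $\gamma$. This gives $2q\ge(1-11\eta)k\log\Lambda_\delta$ in general, and $q\ge(1-11\eta)k\log\Lambda_\delta$ for non-adaptive testers.

For $k$-Linear$^*$, mark the accepting leaves and apply Theorem~\ref{thm:tree} with $k+2$ in place of $k$ and $\delta=1/3$. This change decreases $\Lambda_{1/3}$ by at most a factor of two, which is absorbed by enlarging $k_0$.
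\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
The upper bounds follow from Theorem~\ref{thm:general}, since $\Lambda_\delta\ge2$.

The bound $\Omega(1/\epsilon)$ is standard. Flip a $k$-linear function $g$ on a uniformly random set of $\lceil\epsilon2^n\rceil\le2\epsilon2^n$ points. The result is $\epsilon$-far from every linear function. A run on $g$ with $q$ queries meets this set with probability at most $2\epsilon q$, so $q\ge1/(6\epsilon)$.

It remains to prove $q=\Omega(k\log\Lambda_\delta)$ for $\delta\in\{0,1/3\}$. Let $k_0\ge2$ be an integer for which Theorem~\ref{thm:tree} holds with $\eta=1/22$. We have three cases.

\medskip\noindent{\bf Case 1}: $k\ge k_0^2$ and $n\ge k_0k$. Apply Theorem~\ref{thm:tree} as in the previous proof.

\medskip\noindent{\bf Case 2}: $k\ge k_0^2$ and $n<k_0k$. Here $\log\Lambda_\delta=O(1)$. Put $k'=\lfloor k/k_0\rfloor$ and fix $k-k'$ coordinates of $x$ to $1$. At least $k\ge k_0k'$ coordinates remain. Theorem~\ref{thm:tree}, applied to them with $k'$, gives $q=\Omega(k')=\Omega(k)$.

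\medskip\noindent{\bf Case 3}: $k<k_0^2$. For $\delta=1/3$ the required bound is $\Omega(1)$. For $\delta=0$ we use a matrix argument as in~\cite{Bshouty}. Fix $x$ of weight $k-2$, and fix coins for which the tester rejects $\chi_x$ and accepts every $k$-linear function. The leaf of $x$ contains no vector of weight $k$. So the columns of its matrix outside $\supp(x)$ are distinct, and $q\ge\log(n-k+2)=\Omega(k\log(n/k))$.
\end{proof}

\end{document}
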